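# The speed of coming down from infinity for time-changed Lévy processes: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foucart, Li and Zhou determined when a spectrally positive Lévy process, run at a state-dependent rate $R$, can start from infinity. They also gave sufficient conditions for it to come down along a deterministic curve. We give an explicit necessary and sufficient test for such a curve to exist in probability, valid for every Lévy exponent and every rate, together with a formula for the curve. In the subcritical case we prove almost sure convergence for every exponent when $R(x)/x$ is comparable to a nondecreasing function, a condition that is optimal among monotone rates. In the critical case almost sure convergence never holds.

## 1. Introduction

### 1.1 Setting

Let $Z$ be a non-deterministic Lévy process with no negative jumps. Let $\pi$ be its Lévy measure and write $\mathbb E_0e^{-\lambda Z_t}=e^{t\Psi(\lambda)}$. We assume $\gamma:=\Psi'(0+)\ge0$. The case $\gamma>0$ is *subcritical* and the case $\gamma=0$ is *critical*. The scale function $W$ vanishes on $(-\infty,0)$ and has Laplace transform $1/\Psi$.

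Let $R$ be continuous and positive on $(0,\infty)$, and put $f=1/R$. Let $X$ be $Z$ time-changed by the inverse of $\int_0^tf(Z_s)\,ds$ and absorbed at $0$. Write $T_b=\inf\{t:X_t<b\}$ and $\underline X_t=\inf_{s\le t}X_s$.

Foucart, Li and Zhou [FLZ, Theorem 3.1] proved that $\infty$ is an instantaneous entrance boundary if and only if
$$\int^\infty W(x)f(x)\,dx<\infty. \tag{E}$$
In that case $X$ can be started from $\infty$ as a càdlàg strong Markov process. Its law is denoted by $\mathbb P$, and
$$\mathbb E T_b=m(b):=\int_b^\infty W(y-b)f(y)\,dy .$$
The function $m$ is continuous and decreases strictly to $0$. We assume (E) throughout.

A positive function $w$ is a **speed** if $X_t/w(t)\to1$ in $\mathbb P$-probability as $t\downarrow0$. It is an **a.s. speed** if the convergence is almost sure. Any two speeds are asymptotically equivalent.

For $g$ decreasing strictly to $0$, put $g^{-1}(t)=\inf\{b:g(b)\le t\}$. When $\gamma>0$, put $\varphi(b)=\gamma^{-1}\int_b^\infty f$. Then $\varphi^{-1}$ solves $\dot x=-\gamma R(x)$ with $x_0=\infty$.

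### 1.2 Previous results

Let $V(z,r)=\sup_{x\ge z}(R(x)/R(x+rz)-1)_+$. The hypotheses used in [FLZ] are:

- $\mathbb H_1$: $\lim_{h\downarrow1}\liminf_{x\to\infty}\varphi(hx)/\varphi(x)=1$;
- $\mathbb H_2$: $\liminf_{x\to\infty}\varphi(x)/\varphi(hx)>1$ for every $h>1$;
- $\mathbb H_3$: $\limsup_{r\downarrow0}\lim_{z\to\infty}V(z,r)=0$.

That paper proves the following.

- **Theorem 3.3.** If $\gamma>0$ and $\mathbb H_1,\mathbb H_2,\mathbb H_3$ hold, then $\varphi^{-1}$ is a speed.
- **Theorem 3.4.** If $\gamma>0$ and $R$ is regularly varying of index $\theta>1$, then $\varphi^{-1}$ is an a.s. speed under two further assumptions. The exponent must satisfy $\Psi(\lambda)-\gamma\lambda\sim C\lambda^{1+\beta}$ with $0<\beta<1$, or a Cramér-type condition. Also, $V$ must decay at a prescribed rate.
- **Theorem 3.6.** If $\Psi(\lambda)\sim C\lambda^\alpha$ with $1<\alpha\le2$, and $R$ is regularly varying of index $\theta>\alpha$, then $\underline X_t/m^{-1}(t)$ has a random limit in law and $\limsup X_t/\underline X_t=\infty$.
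- **Proposition 3.7.** If $R(x)e^{-\theta x}$ is regularly varying for some $\theta>0$, then in probability $X_t/\varphi^{-1}(t)\to1$ when $\gamma>0$, and $\underline X_t/m^{-1}(t)\to1$ when $\gamma=0$.

Baguley, Döring and Shi [BDS] have since studied the entrance problem for Lévy processes with jumps of both signs. Their main theorems concern extensions at infinity and do not give speeds. B. Li and Zhou [LZ] treated the related problem of the speed of explosion. They obtain convergence in probability when $\varphi(\log x)$ is regularly varying and $\mathbb H_2$ holds. To my knowledge, the four results above remain the best on the speed of coming down, and no necessary and sufficient condition was known.

### 1.3 New results

For $0<x<y$ define
$$F(x,y)=\int_x^yW(u-x)f(u)\,du,\qquad K(dx,dy)=W'(y-x)f(y)\,dx\,dy .$$
For $a,\delta>0$ let $\Omega(a,\delta)=\{(x,y):a<x<y,\ F(x,y)\le\delta\}$, and set
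$$Q(a,\delta)=\frac2{\delta^2}\int_{\Omega(a,\delta)}F\,dK,\qquad M(a,\delta)=W(0)\int_a^\infty f+K(\Omega(a,\delta)).$$
We show in Section 2 that $Q(a,\delta)=1$ has a unique solution $\delta(a)$. Put $c(a)=M(a,\delta(a))$.

**Theorem 1 (main theorem).** *Assume only (E). A speed exists if and only if*
$$\lim_{b\to\infty}Q\big(hb,F(b,hb)\big)=0\quad\text{for every }h>1. \tag{S}$$
*In that case $c^{-1}$ is a speed.*

For almost sure convergence we use the condition
$$\sup_{y\ge hx}yf(y)=O(xf(x))\ \text{ as }x\to\infty,\quad\text{for every }h>1. \tag{A}$$
It holds whenever $R(x)/x$ is, for large $x$, within constant factors of a nondecreasing function.

**Theorem 2 (almost sure speeds).**

*(a) If $\gamma=0$, then $\limsup_{t\downarrow0}X_t/\underline X_t=\infty$ a.s., and there is no a.s. speed.*

*(b) If $\gamma>0$ and (A) holds, then $m^{-1}$ is an a.s. speed. So is $\varphi^{-1}$, if in addition $\mathbb H_2$ holds or $\int^\infty z\log z\,\pi(dz)<\infty$.*

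*(c) If $\gamma>0$, then $\mathbb H_2$ and $\mathbb H_3$ together imply (A).*

Thus Theorem 3.3 of [FLZ] holds almost surely, and without $\mathbb H_1$. The rates in their Theorem 3.4 and Proposition 3.7 satisfy (A) and $\mathbb H_2$, by Potter's bounds and Karamata's theorem [BGT]. So both further assumptions in Theorem 3.4 can be deleted, and the subcritical part of Proposition 3.7 holds almost surely.

The test (S) takes a simple form in three natural classes.

**Theorem 3 (explicit criteria).**

*(a) Let $\gamma>0$ and $\int^\infty z^2\pi(dz)<\infty$. Put $\mu_j=\int_j^{j+1}f$. A speed exists if and only if, for every $h>1$,*
$$\sum_{j\ge hb}\mu_j^2=o\Big(\Big(\int_b^{hb}f\Big)^2\Big)\quad\text{as }b\to\infty. \tag{S$_2$}$$
*In that case $\varphi^{-1}$ is a speed.*

*(b) Let $R$ be regularly varying of index $\theta>1$. A speed exists if and only if $\Psi(\lambda)/\lambda$ is slowly varying at $0$. In that case $m^{-1}$ is a speed.*

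*(c) If $m(hb)/m(b)\to0$ for every $h>1$, then $m^{-1}$ is a speed. This condition is necessary for a speed to exist whenever $\liminf_{x\to\infty}W(Lx)/W(x)>1$ for some $L>1$. That includes every $\Psi$ regularly varying at $0$ with index in $(1,2]$.*

The next theorem identifies the best possible hypotheses that involve $R$ alone. Part (a) is the optimal form of [FLZ, Theorem 3.3].

**Theorem 4 (optimality).** *Fix $R$ with $\int^\infty f<\infty$.*

*(a) $\varphi^{-1}$ is a speed for every subcritical $\Psi$ if and only if $\mathbb H_2$ holds and*
$$\int_x^{x+1}f=o\Big(\int_{x/h}^\infty f\Big)\ \text{ as }x\to\infty,\quad\text{for every }h>1. \tag{$\mathbb H_0$}$$

*(b) If $R$ is nondecreasing, the following are equivalent: (A) holds; every subcritical $\Psi$ admits an a.s. speed; every subcritical $\Psi$ admits a speed.*

Section 7 gives a shorter result that allows jumps of both signs. One question is left open. For an individual subcritical pair $(\Psi,R)$ violating (A), Theorem 1 decides convergence in probability, but we give no test for almost sure convergence.

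The idea of inverting estimates on passage times comes from Bansaye, Méléard and Richard [BMR] and from [FLZ]. A local condition similar to $\mathbb H_0$ is used for explosion in [LZ]. We also use Kac's moment formula, classical truncation and symmetrisation, and Kolmogorov's argument for tails of series as in Klesov [Kl]. The main new tool is Lemma 2.1. It compares the duration of an excursion of $X$ with a function of its height, with constants independent of $\Psi$ and $R$.

## 2. Excursion estimates

We use standard facts from [Be, Chapters IV, VI, VII] and [KKR]. The function $W$ is continuous and strictly increasing on $[0,\infty)$, with $W(\infty)=1/\gamma$. It is a renewal function, hence subadditive. Let $\tau^\pm$ denote the passage times of $Z$. For $b\le x<a$ and $g\ge0$,
$$\mathbb P_x(\tau_b^-<\tau_a^+)=\frac{W(a-x)}{W(a-b)}, \tag{1}$$
$$\mathbb E_x\int_0^{\tau_b^-}g(Z_s)\,ds=\int_b^\infty[W(y-b)-W(y-x)]g(y)\,dy. \tag{2}$$

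Index the excursions of $Z$ above its infimum by their base level $x$. They form a Poisson point process $(x,\omega_x)$ of intensity $dx\,n(d\omega)$. Under $n$, an excursion is strong Markov with the transitions of $Z$ killed at $0$. Let $\zeta$ be its length and $H$ its height, and put $q(z)=n(H>z)$. Then $W$ is locally absolutely continuous and $W'=qW$. In particular $q>0$. Subadditivity gives
$$zq(z)\le2\int_{z/2}^zq=2\log\frac{W(z)}{W(z/2)}\le2. \tag{3}$$

The time that $Z$ spends at its infimum is a constant $d$ times the decrease of the infimum. Let $\nu$ be the mean occupation measure under $n$. Computing the left side of (2) by excursions, with $b=0$ and $g(y)=e^{-\lambda y}$, gives $d+\int e^{-\lambda u}\nu(du)=\lambda/\Psi(\lambda)$. Hence
$$d=W(0),\qquad \nu(du)=W'(u)\,du. \tag{4}$$

Under $\mathbb P$, the process after $T_a$ is a time change of $Z$ started from $a$, and $T_a\downarrow0$ as $a\to\infty$. Undoing the time change therefore gives a Poisson process $(x,\omega_x)_{x>0}$ as above, and
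$$T_b=W(0)\int_b^\infty f+\sum_{x\ge b}A_x(\omega_x),\qquad A_x(\omega)=\int_0^\zeta f(x+\omega(s))\,ds. \tag{5}$$

Put $G_x=F(x,x+H)$. By Fubini's theorem and $W'=qW$,
$$Q(a,\delta)=\int_a^\infty n\Big(1\wedge\frac{G_x^2}{\delta^2}\Big)dx,\qquad M(a,\delta)=W(0)\int_a^\infty f+\int_a^\infty n(G_x\wedge\delta)\,dx. \tag{6}$$
Also $M(a,\delta)\le M(a,\infty)=m(a)$, and so $Q(a,\delta)\le m(a)/\delta$. The measure $dx\,n(d\omega)$ has infinite mass on $\{x>a\}$. Thus $Q(a,\cdot)$ decreases continuously and strictly from $\infty$ to $0$. It follows that $\delta(a)$ is well defined and nonincreasing in $a$, and that $0<c\le m$.

**Lemma 2.1.** *Let $g\ge0$ be measurable. Put $A=\int_0^\zeta g(\omega(s))\,ds$ and $G=\int_0^HW(u)g(u)\,du$. For every integer $k\ge1$,*
$$n(G^k)\le n(A^k)\le k!\,n(G^k).$$

*Proof.* Let $\beta(du)=W(u)g(u)\,du$ and $p(u,v)=1-W(v-u)/W(v)$. Fubini's theorem gives
$$n(G^k)=\int q(\max_iu_i)\,\beta^{\otimes k}(du).$$
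Write $A^k$ as $k!$ times an integral over ordered times. The Markov property, (2) and (4) give
$$n(A^k)=k!\int q(u_1)\prod_{i=2}^kp(u_{i-1},u_i)\,\beta^{\otimes k}(du).$$
On $\{u_1>\dots>u_k\}$ the product equals $1$. Restricting the integral to this set proves the lower bound.

We claim that $q(u)p(u,v)\le q(v)$. For $v\le u$ this follows from the monotonicity of $q$. Let $v>u$. An excursion that exceeds $u$ visits $u$ on its way down, and from there it exceeds $v$ with probability $p(u,v)$, by (1). This proves the claim.

Apply the claim repeatedly, up to the index of the largest $u_i$, and bound the remaining factors by $1$. The integrand is then at most $q(\max_iu_i)$, which proves the upper bound. ∎

Let $\tilde T$ be an independent copy of the family $(T_b)$.

**Lemma 2.2.** *(a) For all $a,\delta,\varepsilon>0$,*
$$\mathbb P(|T_a-M(a,\delta)|>\varepsilon\delta)\le(1+2\varepsilon^{-2})Q(a,\delta).$$
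*(b) If $(T_{a_j}-\tilde T_{a_j})/\delta_j\to0$ in probability, then $Q(a_j,\delta_j)\to0$.*

*Proof.* Apply Lemma 2.1 with $g(u)=f(x+u)\mathbf 1\{F(x,x+u)\le\delta\}$, and call the resulting functional $A_x^\delta$. The corresponding $G$ is $G_x\wedge\delta$. We have $A_x^\delta\le A_x$, with equality when $G_x\le\delta$.

(a) Replace $A_x$ by $A_x^\delta$ in the formula (5) for $T_a$. This changes $T_a$ with probability at most $\int_a^\infty n(G_x>\delta)\,dx\le Q(a,\delta)$. The new variable has mean $M(a,\delta)$ and variance at most $2\delta^2Q(a,\delta)$. Chebyshev's inequality gives the result.

(b) For $y\ge0$ we have $144(y\wedge\delta)^2\ge y^2-y^3/(12\delta)$. Lemma 2.1 with $k=2$ and $k=3$ gives
$$144\,n\big((A_x\wedge\delta)^2\big)\ge n\big((G_x\wedge\delta)^2\big)-\frac{1}{2\delta}n\big((G_x\wedge\delta)^3\big)\ge\frac12n\big((G_x\wedge\delta)^2\big).$$
All terms are finite for almost every $x$. Hence
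$$Q(a,\delta)\le288\int_a^\infty n(1\wedge A_x^2/\delta^2)\,dx. \tag{7}$$
The characteristic function of $(T_a-\tilde T_a)/\delta$ is
$$s\mapsto\exp\Big(-2\int_a^\infty n\big(1-\cos(sA_x/\delta)\big)dx\Big).$$
Along $(a_j,\delta_j)$ the exponent tends to $0$ uniformly for $s\in[0,1]$. Integrate it over $s$ and use $1-y^{-1}\sin y\ge(1\wedge y^2)/7$. This shows that the right side of (7) tends to $0$. ∎

**Lemma 2.3.** *Set $T_\infty=0$ and $F(b,\infty)=m(b)$. For $0<b<a\le\infty$ and $\varepsilon>0$,*
$$\mathbb P\big(T_b-T_a\le\varepsilon F(b,a)\big)\le3\varepsilon.$$

*Proof.* Let $a<\infty$ and $u(x)=\mathbb E_xe^{-\lambda T_b}$. Since there are no negative jumps, $u$ is nonincreasing. We have $1-e^{-\lambda T_b}=\lambda\int_0^{T_b}e^{-\lambda(T_b-t)}dt$. The Markov property and (2) then give
$$1-u(a)=\lambda\int_b^\infty[W(y-b)-W(y-a)]f(y)u(y)\,dy\ge\lambda F(b,a)u(a).$$
So $\mathbb Ee^{-\lambda(T_b-T_a)}\le1/(1+\lambda F(b,a))$. This extends to $a=\infty$ by taking limits. Apply Markov's inequality with $\lambda=1/(\varepsilon F(b,a))$. ∎

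**Lemma 2.4.** *A function $w$ is a speed if and only if $\underline X_t/w(t)\to1$ in probability.*

*Proof.* Write $w=w(t)$. Suppose $w$ is a speed and fix $h>1$. By (1) and subadditivity, $X$ started from $w/h^2$ never exceeds $w/h$ with probability at least some $\kappa>0$ depending only on $h$. The strong Markov property gives
$$\kappa\,\mathbb P(\underline X_t<w/h^2)\le\mathbb P(X_t\le w/h)\to0.$$
Since $\underline X\le X$, this proves one implication.

Conversely, let $\varepsilon>0$ and $0<\eta<1$. If $|\underline X_t-w|\le\eta w$ and $X_t-\underline X_t>\varepsilon w$, then some excursion based in $[(1-\eta)w,(1+\eta)w]$ has height greater than $\varepsilon w$. By (3), this has probability at most $2\eta w\,q(\varepsilon w)\le4\eta/\varepsilon$. Let $t\downarrow0$ and then $\eta\downarrow0$. ∎

**Lemma 2.5.** *Let $g$ decrease strictly to $0$. Then $g^{-1}$ is a speed under either of the following conditions.*

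*(i) For every $h>1$, $\mathbb P(T_{hb}<g(b)<T_{b/h})\to1$ as $b\to\infty$.*

*(ii) There is $\kappa>0$ with $g(b)-g(a)\ge\kappa F(b,a)$ for all $a>b$, and $(T_{hb}-g(hb))/F(b,hb)\to0$ in probability for every $h>1$.*

*Proof.* Let $v=g^{-1}(t)$, so that $g(hv)\le t<g(v/h)$. Under (i), $T_{h^2v}<t<T_{v/h^2}$ with probability tending to $1$. On that event $v/h^2\le\underline X_t\le h^2v$, so Lemma 2.4 applies.

Under (ii), we have
$$g(b)-T_{hb}\ge\kappa F(b,hb)-|T_{hb}-g(hb)|,$$
$$T_b-g(hb)\ge(T_b-T_{hb})-|T_{hb}-g(hb)|.$$
Both right sides are positive with probability tending to $1$, the second by Lemma 2.3. This gives (i). ∎

Both $m$ and $\varphi$ satisfy the inequality in (ii) with $\kappa=1$.

## 3. Proof of Theorem 1

### Sufficiency

We check Lemma 2.5(ii) for $g=c$. Let $a>b$ and $\Gamma=M(b,\delta(b))-M(a,\delta(b))$. Since $\delta(a)\le\delta(b)$, we have $c(b)-c(a)\ge\Gamma$.

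With probability at least $e^{-Q(b,\delta(b))}=e^{-1}>1/3$, no excursion based in $[b,a)$ has $G_x>\delta(b)$. On that event, $T_b-T_a$ is unchanged when each $A_x$ is replaced by $A_x^{\delta(b)}$. The modified variable has mean $\Gamma$. Markov's inequality and Lemma 2.3 give
$$\frac13-\frac16\le\mathbb P(T_b-T_a\le6\Gamma)\le\frac{18\,\Gamma}{F(b,a)}.$$
Thus $c(b)-c(a)\ge F(b,a)/108$. Since $0<c\le m$, the function $c$ decreases strictly to $0$.

Now assume (S), and put $a=hb$ and $D=F(b,a)$. For large $b$ we have $Q(a,D)\le1$, so $\delta(a)\le D$. For $\delta(a)\le s\le D$,
$$\int_a^\infty n(G_x>s)\,dx\le Q(a,s)\le\min\{1,(D/s)^2Q(a,D)\}.$$
Integrating over $s$ gives
$$0\le M(a,D)-c(a)\le2D\sqrt{Q(a,D)}=o(D).$$
Together with Lemma 2.2(a), this shows that $(T_a-c(a))/D\to0$ in probability. Hence $c^{-1}$ is a speed.

### Necessity

Let $w$ be a speed. We first show that
$$\mathbb P(T_b\le\tilde T_{hb})\to0\quad\text{as }b\to\infty,\text{ for every }h>1. \tag{8}$$

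The function $t\mapsto\mathbb E[\underline X_t/(\underline X_t+a)]$ is nonincreasing. It is continuous because $\underline X$ is. It tends to $1$ as $t\downarrow0$, and for fixed $t$ it tends to $0$ as $a\to\infty$. So for large $a$ it equals $1/2$ at some time $t_a$, and $t_a\to0$.

By Lemma 2.4, $w(t_a)/(w(t_a)+a)\to1/2$. Hence $\underline X_{t_a}/a\to1$ in probability. Taking $a=\sqrt h\,b$ gives $\mathbb P(\tilde T_{hb}\le t_a<T_b)\to1$, which proves (8).

Now fix $h>1$ and an integer $k\ge1$. Put
$$a=hb,\qquad D=F(b,a),\qquad b_i=b+\frac{i(a-b)}{2k}\quad(0\le i\le k).$$
For $i<k$, let $B_i$ be the time that $X$ spends in $[b,a]$ between $T_{b_{i+1}}$ and $T_{b_i}$. By (2), $\sum_i\mathbb EB_i\le D$. Choose $i=i(b)$ with $\mathbb EB_i\le D/k$, and let $\xi=T_{b_i}-T_{b_{i+1}}$. By (1) and subadditivity,
$$\mathbb P(\xi=B_i)\ge\frac{W(a-b_{i+1})}{W(a-b_i)}\ge\frac12.$$
Markov's inequality for $B_i$ then gives $\mathbb P(\xi\le4D/k)\ge1/4$.

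Write
$$T_{b_i}-\tilde T_{b_{i+1}}=\xi+\big[(T_{b_{i+1}}-T_a)-(\tilde T_{b_{i+1}}-\tilde T_a)\big]+(T_a-\tilde T_a).$$
The three terms are independent, and the last two are symmetric. Therefore
$$\mathbb P(T_{b_i}\le\tilde T_{b_{i+1}})\ge\frac1{16}\,\mathbb P(|T_a-\tilde T_a|\ge4D/k).$$
The ratio $b_{i+1}/b_i$ takes at most $k$ values, all greater than $1$. So the left side tends to $0$ by (8). Since $k$ is arbitrary, $(T_a-\tilde T_a)/D\to0$ in probability. Lemma 2.2(b) gives (S). ∎

## 4. Proof of Theorem 2

For $L>0$, the expected number of excursions with base $x\ge1$ and height greater than $Lx$ is
$$\int_1^\infty q(Lx)\,dx=\frac1L\log\frac{W(\infty)}{W(L)}. \tag{9}$$

**(a)** If $\gamma=0$, then (9) is infinite for every $L$. Such excursions then occur at arbitrarily high levels, so $\limsup X_t/\underline X_t=\infty$ a.s.

By Theorem 1, an a.s. speed would be equivalent to the nonincreasing function $c^{-1}$. This would force $\underline X_t\sim c^{-1}(t)\sim X_t$ a.s., a contradiction.

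**(b)** Now (9) is finite for every $L$. Hence, almost surely, $H(\omega_x)=o(x)$ and $X_t\sim\underline X_t$.

*Step 1: fluctuations of $T_b$.* Put $\rho(x)=\sup_{y\ge x}yf(y)$. This function is nonincreasing, and it is finite by (A). We have
$$G_x\le\gamma^{-1}\rho(x)\log(1+H/x),\qquad\int_1^\infty\log^2(1+H/x)\,dx\le C(H\wedge H^2).$$
By (3) and (9), $n(H\wedge H^2)<\infty$. Lemma 2.1 therefore gives $\int_1^\infty\rho(x)^{-2}n(A_x^2)\,dx<\infty$. So
$$N_b=\sum_{1\le x<b}\frac{A_x(\omega_x)}{\rho(x)}-\int_1^b\frac{n(A_x)}{\rho(x)}\,dx$$
is an $L^2$-bounded martingale in $b$, and it converges a.s.

By (5), $T_b-m(b)=\int_{[b,\infty)}\rho\,dN$. Since $\rho$ is nonincreasing, Abel's inequality gives
$$|T_b-m(b)|\le\rho(b)\sup_{a\ge b}|N_a-N_b|=o(\rho(b))\quad\text{a.s.} \tag{10}$$

*Step 2: inversion.* Fix $h>1$ and put
$$\ell(b)=\gamma^{-1}(h-1)\,b\inf_{[b,h^2b]}f.$$
For $x\in[b,h^2b]$, condition (A) gives $\rho(h^3b)\le\rho(hx)=O(xf(x))$. Hence $\rho(h^3b)=O(\ell(b))$. Since $W(\infty)=1/\gamma$,
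$$m(b)-m(h^3b)\ge F(b,hb)\ge(1-o(1))\ell(b). \tag{11}$$

By (4), $b\mapsto W(0)b+\sum_{x\le b}\zeta(\omega_x)$ is a subordinator with mean $1/\gamma$. By the strong law of large numbers, the passage from $hb$ to $b$ takes time $(1+o(1))(h-1)b/\gamma$ on the clock of $Z$, a.s. For large $b$ the path stays in $[b,h^2b]$ during this passage. Thus
$$T_b-T_{h^3b}\ge(1-o(1))\ell(b)\quad\text{a.s.} \tag{12}$$

Apply (10) at $h^3b$ and combine it with (11) and (12). Almost surely, for all large $b$,
$$T_{h^3b}<m(b)\quad\text{and}\quad m(h^3b)<T_b.$$
Since $h>1$ is arbitrary, $X_t\sim\underline X_t\sim m^{-1}(t)$ a.s.

*Step 3: comparison with $\varphi$.* Since $m\le\varphi$, we have $m^{-1}\sim\varphi^{-1}$ if and only if
$$\text{for every }h>1,\quad\varphi(hb)\le m(b)\ \text{ for all large }b. \tag{13}$$
Condition $\mathbb H_2$ implies (13), because
$$m(b)\ge\gamma W((\sqrt h-1)b)\,\varphi(\sqrt h\,b)\sim\varphi(\sqrt h\,b).$$

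Put $\Delta=1/\gamma-W$. Then
$$\int_0^\infty e^{-\lambda z}\Delta(z)\,dz=\frac1{\gamma\lambda}-\frac1{\Psi(\lambda)}\le\frac{\Psi(\lambda)-\gamma\lambda}{\gamma^2\lambda^2}. \tag{14}$$
Suppose $\int^\infty z\log z\,\pi(dz)<\infty$. Since $e^{-y}-1+y\le y\wedge y^2$, the right side of (14) is integrable over $\lambda\in(0,1)$. Hence $\int^\infty\Delta(z)\,dz/z<\infty$. It follows that
$$m(b)-\varphi(h^3b)=F(b,h^3b)-\int_{h^3b}^\infty\Delta(y-b)f(y)\,dy\ge(1-o(1))\ell(b)-o(\rho(h^3b)).$$
This is positive for large $b$, so (13) holds again.

**(c)** By $\mathbb H_3$ there are $r,z_0>0$ such that $f(y)\le2f(x)$ whenever $x+rz_0\le y\le(1+r)x$. Fix $k>1$ with $k^2\le1+r$. For large $x$ and all $y\ge k^2x$,
$$yf(y)\le C_1\int_{y/k}^{y-rz_0}f\le C_1\int_{kx}^\infty f\le C_2\int_{kx}^{k^2x}f\le C_3\,xf(x).$$
The third inequality uses $\mathbb H_2$. Since $k$ can be arbitrarily close to $1$, (A) follows. ∎

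**Example: the differential equation can give the wrong speed.** Let $\gamma=1$, let $\pi(dz)=2(z\log z)^{-2}dz$ on $(2,\infty)$, and let $R(x)=x\log^2x$ for large $x$. Then $\Psi(\lambda)/\lambda-1\sim2/\log(1/\lambda)$. By (14) and the Tauberian theorem, $\Delta(z)\sim2/\log z$. Hence
$$\varphi(b)=\frac1{\log b},\qquad m(b)=\frac1{\log b}-\frac{1+o(1)}{\log^2b}.$$
Theorem 2(b) gives $X_t\sim e^{1/t-1}$ a.s., whereas $\varphi^{-1}(t)=e^{1/t}$. This is analogous to the Seneta–Heyde correction for branching processes.

## 5. Proof of Theorem 3

We first bound the variance. Lemma 2.1 gives $\operatorname{Var}T_a\le2\int_a^\infty n(G_x^2)\,dx$, where
$$n(G_x^2)=2\iint_{x<u<v}W(u-x)W'(v-x)f(u)f(v)\,du\,dv.$$
Integrating over $x$ yields
$$\operatorname{Var}T_a\le4\iint_{a<u<v}W(u)[W(v)-W(v-u)]f(u)f(v)\,du\,dv. \tag{15}$$
For $\gamma>0$, put
$$J(u)=\varphi(u)-m(u)=\int_u^\infty\Delta(v-u)f(v)\,dv.$$
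Then (15) implies
$$\mathbb E(T_a-\varphi(a))^2\le\frac4\gamma\int_a^\infty Jf+J(a)^2. \tag{16}$$

**(a)** If $x\in[j-2,j-1]$ and $H>3$, then $G_x\ge W(1)\mu_j$. Thus
$$Q(a,\delta)\ge q(3)\sum_{j\ge a+2}1\wedge\frac{W(1)^2\mu_j^2}{\delta^2}.$$
Take $a=\sqrt h\,b$ and $\delta=F(b,a)\le\gamma^{-1}\int_b^{hb}f$. Under (S) the sum tends to $0$, so eventually no term is truncated. This gives (S$_2$).

Conversely, assume (S$_2$). By (14) and the second moment assumption, $\Delta$ is integrable. So $d_i=\Delta((i-1)\vee0)$, $i\ge0$, is summable. For $u\in[j,j+1)$ we have $J(u)\le\sum_id_i\mu_{j+i}$. By (16) and the Cauchy–Schwarz inequality,
$$\mathbb E(T_{hb}-\varphi(hb))^2\le C\sum_{j\ge\lfloor hb\rfloor}\mu_j^2.$$
Apply (S$_2$) with $(b+1,\sqrt h)$ in place of $(b,h)$, and use $F(b,hb)\ge W(1)\int_{b+1}^{hb}f$. The right side is then $o(F(b,hb)^2)$. Lemma 2.5(ii) applies with $g=\varphi$.

**(b)** By Karamata's Tauberian theorem, the condition on $\Psi$ is equivalent to slow variation of $W$ at $\infty$.

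If $x\in[2b,3b]$ and $H>3b$, then $G_x\ge W(b)\int_{4b}^{5b}f$. Also $F(b,2b)\le W(b)\int_b^{2b}f$. Regular variation of $f$ gives $\kappa>0$ such that
$$Q(2b,F(b,2b))\ge\kappa\,b\,q(3b)\quad\text{for large }b.$$
So (S) implies $zW'(z)/W(z)\to0$, and $W$ is slowly varying.

Conversely, let $W$ be slowly varying. Potter's bounds and dominated convergence give
$$F(b,hb)\sim bW(b)f(b)\int_1^hs^{-\theta}ds.$$
In (15), substitute $u=as$ and $v=ar$, and divide by $(aW(a)f(a))^2$. The integrand tends to $0$ pointwise. It is dominated by $C(sr)^{-(1+\theta)/2}$, which is integrable. Hence $\operatorname{Var}T_{hb}=o(F(b,hb)^2)$, and Lemma 2.5(ii) applies with $g=m$.

**(c)** Markov's inequality and Lemma 2.3 give
$$\mathbb P(T_{hb}\ge m(b))\le\frac{m(hb)}{m(b)},\qquad\mathbb P(T_{b/h}\le m(b))\le\frac{3m(b)}{m(b/h)}.$$
Sufficiency follows from Lemma 2.5(i).

For necessity, note that $(L-1)zq(z)\ge\log(W(Lz)/W(z))$. So $\liminf_{z\to\infty}zq(z)>0$. Fix $h>1$ and put $U(b)=F(b,h^2b)$. If $x\in[\sqrt h\,b,hb]$ and $H>h^3b$, then $G_x\ge U(hb)$. Therefore
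$$Q\big(\sqrt h\,b,F(b,\sqrt h\,b)\big)\ge(h-\sqrt h)\,b\,q(h^3b)\Big(1\wedge\frac{U(hb)}{U(b)}\Big)^2.$$
Thus (S) implies $U(hb)=o(U(b))$.

By subadditivity, $W(y)\le C_hW(y-h^jb)$ for $y\ge h^{j+1}b$. Splitting the integral that defines $m(hb)$ at the points $h^3b,h^4b,\dots$ gives
$$m(hb)\le C_h\sum_{j\ge1}U(h^jb)=o(U(b)).$$
Since $U\le m$, we get $m(hb)=o(m(b))$. ∎

## 6. Proof of Theorem 4

The counterexamples below take $Z_t=-t+(\text{compound Poisson process})$, with $\int z\,\pi(dz)\le1/2$. Then $\gamma\ge1/2$ and $1\le W\le2$ on $[0,\infty)$. Each excursion begins with a jump, and these jumps have intensity $\pi$ per unit level. Hence $n(H\ge z)\ge\pi([z,\infty))$.

**(a)** Assume $\mathbb H_0$ and $\mathbb H_2$. Fix $h>1$ and put $b'=\sqrt h\,b$. By $\mathbb H_2$, there is $\kappa>0$ such that for large $b$,
$$F(b,hb)\ge W(b'-b)\int_{b'}^{hb}f\ge\kappa\,\varphi(b').$$
For every integer $r\ge1$,
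$$J(u)\le\gamma^{-1}\int_u^{u+r}f+\gamma\Delta(r)\varphi(u).$$
Use $\mathbb H_0$ with $\sqrt h$, and then let $r\to\infty$. This gives $\sup_{u\ge hb}J(u)=o(\varphi(b'))$. By (16), $\mathbb E(T_{hb}-\varphi(hb))^2=o(F(b,hb)^2)$. So $\varphi^{-1}$ is a speed by Lemma 2.5(ii).

Conversely, suppose $\varphi^{-1}$ is a speed for every subcritical $\Psi$. Theorem 3(a), applied to Brownian motion with drift, gives (S$_2$), and (S$_2$) implies $\mathbb H_0$. Moreover, Theorem 1 gives
$$\varphi^{-1}\sim c^{-1}\le m^{-1}\le\varphi^{-1},$$
so (13) holds for every subcritical $\Psi$.

Suppose $\mathbb H_2$ fails, and put $\varepsilon_k=2^{-k-5}$ for $k\ge1$. There are $h>1$ and $1\le b_k\to\infty$ with $\varphi(hb_k)\ge(1-\varepsilon_k)\varphi(b_k)$. Define $z_k$ by $\varphi(z_k)=\varphi(b_k)/2$. These choices do not depend on $\gamma$.

Let $\pi$ put mass $8\varepsilon_k/z_k$ at $2z_k$ for each $k$. Then $\int z\,\pi(dz)=1/2$, and
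$$\Delta(z_k)=\int_{z_k}^\infty qW\ge8\varepsilon_k.$$
Therefore
$$\varphi(b_k)-m(b_k)\ge\Delta(z_k)\int_{b_k}^{z_k}f\ge2\varepsilon_k\varphi(b_k).$$
So $m(b_k)<\varphi(hb_k)$ for all $k$, contradicting (13).

**(b)** By Theorem 2(b), it suffices to show that if (A) fails, then some subcritical $\Psi$ has no speed. Choose $1\le b_k\to\infty$ and $y_k\ge b_k$ with
$$\varepsilon_k:=\frac{b_kf(b_k)}{y_kf(y_k)}\le2^{-k-2},\qquad k\ge1.$$
Since $f$ is nonincreasing, $b_k\le\varepsilon_ky_k\le y_k/8$.

Let $\pi$ put mass $1/y_k$ at $\varepsilon_ky_k$ for each $k$. This measure is finite and has first moment at most $1/4$. If $x\in[y_k/4,y_k/2]$ and $H\ge\varepsilon_ky_k$, then $x\ge2b_k$ and
$$G_x\ge\varepsilon_ky_kf(y_k)=b_kf(b_k)\ge\tfrac12F(b_k,2b_k).$$
By (6),
$$Q(2b_k,F(b_k,2b_k))\ge\frac{y_k}4\cdot\frac1{y_k}\cdot\frac14=\frac1{16}.$$
So (S) fails, and by Theorem 1 no speed exists. ∎

## 7. Jumps of both signs

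In this section $Z$ is any Lévy process with mean $-\gamma\in(-\infty,0)$, and $R$ is continuous and positive on $\mathbb R$ with $\int^\infty f<\infty$. Let $X$ be a càdlàg strong Markov process that starts from $\infty$, is finite at positive times, and evolves from finite states as the time change of $Z$. Such extensions are the subject of [BDS].

**Proposition 5.** *If $R$ is eventually nondecreasing and $\mathbb H_2$ holds, then $\varphi^{-1}$ is an a.s. speed.*

By Theorem 4(a), $\mathbb H_2$ cannot be replaced here by a weaker condition on $R$.

*Proof.* Fix $h>1$, and put $b_j=h^j$ and $S_j=T_{b_j}$. Fix a small $\varepsilon>0$. Let $Z^j$ be the Lévy path, recentred at $0$, that drives $X$ after $S_j$. Call $j$ *bad* if
$$\sup_{s\le b_j/\gamma}|Z_s^j+\gamma s|>\varepsilon b_j.$$

The probabilities of these events are summable. To see this, consider the same events for a single copy of $Z$, on consecutive time intervals of lengths $b_j/\gamma$. They are independent, and by the strong law only finitely many occur. The second Borel–Cantelli lemma gives summability. So almost surely only finitely many $j$ are bad.

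If $j+1$ is not bad and $S_{j+1}<S_j$, then the jump at $S_j$ has size at most $2\varepsilon b_{j+1}$. For small $\varepsilon$ this gives
$$X_{S_j}\ge b_j-2\varepsilon b_{j+1}>b_{j-1},$$
and hence $S_j<S_{j-1}$. Since $0<S_j\to0$, we have $S_{j+1}<S_j$ infinitely often. Downward induction shows that the displayed bound holds for all large $j$.

Since $\varepsilon$ is arbitrary, the passage from $S_{j+1}$ to $S_j$ takes time $(1+o(1))(b_{j+1}-b_j)/\gamma$ on the clock of $Z$. For large $j$, the path lies in $[b_j,b_{j+2}]$ during $[S_{j+1},S_j)$. Summing over passages and using the monotonicity of $f$, we get for large $j$
$$h^{-3}\varphi(b_{j+2})\le S_j\le h^2\varphi(b_{j-1}).$$
Consequently, almost surely for all small $t$,
$$h^{-3}\varphi(h^3X_t)\le t\le h^2\varphi(X_t/h^3).$$

Given $k>1$, use $\mathbb H_2$ to choose $h>1$ with $h^3<\min\{k,\liminf_{x\to\infty}\varphi(x)/\varphi(kx)\}$. Then $\varphi(k^2X_t)\le t\le\varphi(X_t/k^2)$ for all small $t$. Letting $k\downarrow1$ completes the proof. ∎
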